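\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pt}{\mathbin{\widehat\otimes_\pi}}
\newcommand{\bn}[2]{\|#1\|_{(#2)}}
\title[Quotients of $\ell_p$ and the gradient on a tree]{Quotients of $\ell_p$ without the approximation property and the gradient on a binary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cai and Sun recently proved that, for $2<p<\infty$, the space $\ell_p$ contains an isomorphic copy of itself whose quotient fails the approximation property (AP). We give a short proof. The subspace is the graph of the discrete gradient on the binary tree. Each block of coordinates carries a norm $\max\{\alpha\|\cdot\|_p,\beta\|\cdot\|_2\}$, and the failure of the AP is read off from the norms of indicator functions. With other norms on the blocks, the same graph gives an explicit example for their theorem on pairs: $X$ is uniformly convex and $X$, $Y$, $X/Y$ have finite-dimensional decompositions, while $(X,Y)$ fails the AP.
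\end{abstract}
\maketitle

\section{Introduction}
The scalar field $\K$ may be $\mathbb R$ or $\mathbb C$. Subspaces are closed, operators are bounded, and $X\simeq Z$ means that $X$ and $Z$ are isomorphic. Let $Y$ be a subspace of a Banach space $X$. The pair $(X,Y)$ has the \emph{approximation property} (AP) if the identity of $X$ can be approximated, uniformly on each compact set, by finite-rank operators that map $Y$ into itself. The case $Y=\{0\}$ defines the AP of $X$. One speaks of the \emph{bounded} approximation property (BAP) when these operators can be taken with a common bound on their norms, and of the \emph{metric} approximation property (MAP) when that bound is one.

In 1973, Enflo \cite{E} found the first space without the AP. Such spaces occur inside $\ell_p$ for every $p\ne2$; see Davie \cite{D} for $p>2$ and Szankowski \cite{Sz78} for $p<2$. In 2009, Szankowski \cite{Sz09} showed that for $1<p<2$ a quotient $\ell_p/Y$ can fail the AP although $Y\simeq\ell_p$. He left the range $p>2$ open. Figiel, Johnson and Pe{\l}czy\'nski \cite{FJP} restated his question for $\mathcal L_p$-spaces in 2011, along with a question about pairs.

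\begin{problem}[{\cite[p.~282]{Sz09}, \cite[Problem~6.2]{FJP}}]\label{prob:quotient}
For $2<p<\infty$, does the BAP of a subspace $Y$ of $\ell_p$ force the BAP of $\ell_p/Y$?
\end{problem}

\begin{problem}[{\cite[Problem~6.1]{FJP}}]\label{prob:pair}
Does the BAP of the three spaces $X$, $Y$, $X/Y$ force the BAP of the pair $(X,Y)$?
\end{problem}

In 2026, Cai and Sun \cite{CS} showed that both answers are negative. Our main purpose is to give a simpler proof of their solution of Problem~\ref{prob:quotient}.

\begin{theorem}[{Cai and Sun \cite[Theorem~1.2]{CS}}]\label{main}
Let $2<p<\infty$ and $1/p+1/q=1$. There exists an isomorphic embedding $J$ of $\ell_p$ into itself for which $\ell_p/J(\ell_p)$ fails the AP. Its adjoint maps $\ell_q$ onto $\ell_q$, and $\ker J^*$ fails the AP as well.
\end{theorem}

The corollaries of \cite{CS} on $\mathcal L_p$-spaces are deduced from this statement, and we do not repeat them. Our construction also yields their solution of Problem~\ref{prob:pair}.

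\begin{theorem}[{Cai and Sun \cite[Theorem~1.1]{CS}}]\label{pair}
There exists a pair $(X,Y)$ without the AP in which $X$ is uniformly convex and has a $1$-unconditional basis, both $Y$ and $X/Y$ have finite-dimensional decompositions, and all three spaces have the MAP.
\end{theorem}

In both examples $X$ is a space of functions on the vertices and edges of the binary tree. The subspace $Y$ consists of the functions whose value on each edge is the difference of the values at its ends. We write down one banded matrix which maps into $Y$, vanishes on $Y$, and has a single nonzero diagonal entry. When the blocks of coordinates carry symmetric norms, its projective norm is controlled by ratios of fundamental functions (Proposition~\ref{criterion}). For Theorem~\ref{main} we use the norms
\[
 \max\{t^{\varepsilon}\|x\|_p,\ t^{-\varepsilon}\|x\|_2\},\qquad
 \varepsilon=\tfrac12\big(\tfrac12-\tfrac1p\big).
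\]
For the indicator of an $m$-point set, this expression is smallest at $t=m$. It therefore suffices to give neighbouring blocks very different values of $t$. Moreover, the maximum of two such norms is a multiple of a third one, and this is the reason that $Y\simeq\ell_p$.

Several ingredients come from earlier work. The trace criterion is due to Grothendieck \cite{G}, and to Figiel and Johnson \cite{FJ} for pairs. Cancellation between levels of growing dimension goes back to \cite{E,D}. The binary tree, averaging over signs, and a periodic rule that distinguishes neighbouring coordinates appear in \cite{Sz78}. The norms above are those of Rosenthal \cite{R}, who used them to find an uncomplemented copy of $\ell_p$ in $\ell_p$. From \cite{CS} we take the plan of realizing $Y$ as a graph and identifying it through the theorems of Rosenthal and Pe{\l}czy\'nski. For pairs we also take from \cite{CS} the use of periodic exponents, of a square-zero matrix whose trace sits in the first block, and of two interlaced sequences of truncations.

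What is new is the choice of the graph, together with the use of Rosenthal's norms at several scales as the sole source of decay. The proof of Theorem~\ref{main} in \cite{CS} partitions the tree into Hilbertian cells, introduces product kernels built from packets of random variables, iterates a Hilbert-valued Rosenthal inequality, and estimates two kinds of error terms. None of these steps is needed here. For Theorem~\ref{pair}, H\"older's inequality takes the place of the random orthogonal frames and the net argument of \cite{CS}. No result of \cite{CS} is used below.

Section~\ref{sec:trace} recalls the trace criterion. Section~\ref{sec:graph} introduces the graph and proves the tensor estimate. Theorem~\ref{main} is proved in Section~\ref{sec:quotient} and Theorem~\ref{pair} in Section~\ref{sec:pair}.

\section{A trace criterion for spaces and pairs}\label{sec:trace}
An element of the projective tensor product $V\pt V^*$ can be written as $u=\sum_jv_j\otimes f_j$ with $\sum_j\|v_j\|\|f_j\|<\infty$. Its trace $\tr u=\sum_jf_j(v_j)$ and the operator $\widetilde ux=\sum_jf_j(x)v_j$ depend only on $u$, and they do so continuously.

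\begin{lemma}[\cite{G,FJ}]\label{trace}
Let $W$ be a subspace of a Banach space $V$. If some $u\in V\pt V^*$ satisfies $\widetilde u(V)\subseteq W\subseteq\ker\widetilde u$ and $\tr u=1$, then $(V,W)$ fails the AP. In particular, $V$ fails the AP if $\widetilde u=0$ and $\tr u=1$.
\end{lemma}
\begin{proof}
Rescale the terms of $u$ so that $v_j\to0$ and $C=\sum_j\|f_j\|<\infty$. For a finite-rank operator $T$, the number $\sum_jf_j(Tv_j)$ is the ordinary trace of $\widetilde uT$. Indeed, both equal $g(\widetilde uw)$ when $T=g(\cdot)w$. If $T(W)\subseteq W$, then $(\widetilde uT)^2=0$, so this trace vanishes and
\[
 1=\sum_jf_j(v_j-Tv_j)\le C\sup_j\|v_j-Tv_j\|.
\]
Hence such operators do not approximate the identity on the compact set $\{0\}\cup\{v_j\}_j$.
\end{proof}

\section{The graph of the gradient on a binary tree}\label{sec:graph}
\subsection{Blocks and symmetric norms}
By a \emph{symmetric norm} we mean a norm on the finitely supported scalar sequences which is invariant under permutations and monotone in the moduli of the coordinates. It can be applied to a function on any finite set. Its \emph{fundamental function} $\varphi(m)$ is the norm of the indicator of an $m$-point set. If $|f|\le1$ and $f$ has at most $m$ nonzero coordinates, then
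\begin{equation}\label{dualbound}
 \Big|\sum_jf(j)x(j)\Big|\le\frac{m}{\varphi(m)}\,\|x\| .
\end{equation}
To see this, take an $m$-point set $A$ containing the support of $f$. Averaging $|x|\mathbf 1_A$ over the permutations of $A$ gives $m^{-1}\varphi(m)\sum_{j\in A}|x(j)|\le\|x\|$.

The vertices of the binary tree are the finite words in the letters $1,2$. The root $o$ is the empty word, $|v|$ is the length of $v$, and $v1,v2$ are its children. A vertex $v\ne o$ is joined to its parent $v^-$ by an edge, which we call $\bar v$. Let $\Gamma$ be the set of all vertices and edges. We divide it into the blocks
\[
 B_{3k}=\{v:|v|=k\},\qquad B_{3k+i}=\{\overline{vi}:|v|=k\}\qquad(k\ge0,\ i=1,2).
\]
Thus $|B_n|=2^{\lfloor n/3\rfloor}$. For $l,n\ge0$ write $l\sim n$ if $0<|l-n|\le5$.

Fix $1<s<\infty$ and symmetric norms $\bn{\cdot}{n}$, $n\ge0$, with fundamental functions $\varphi_n$. Denote by $x_n$ the restriction of $x:\Gamma\to\K$ to $B_n$, and put
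\begin{equation}\label{spaces}
\begin{aligned}
 X&=\Big\{x:\Gamma\to\K:\ \|x\|=\Big(\sum_{n\ge0}\bn{x_n}{n}^s\Big)^{1/s}<\infty\Big\},\\
 Y&=\{x\in X:\ x(\bar v)=x(v)-x(v^-)\text{ for all }v\ne o\}.
\end{aligned}
\end{equation}
Let $e_\gamma$, $\gamma\in\Gamma$, be the unit vectors of $X$, and let $\pi_n$ be the coordinate projection onto the block $B_n$. We regard $x_{3k},x_{3k+1},x_{3k+2}$ as functions on the words of length $k$, and we set $(R_ia)(v)=a(vi)$. The relations defining $Y$ then read
\begin{equation}\label{graph}
 x_{3k+i}=R_ix_{3k+3}-x_{3k}\qquad(k\ge0,\ i=1,2).
\end{equation}

\subsection{A matrix of trace one}
Put $d_v(x)=x(v^-)+x(\bar v)-x(v)$ for $v\ne o$, and $d_o=0$. The rows of our matrix are the functionals
\begin{equation}\label{rows}
 h_v=2^{-|v|}\big(d_v+\tfrac12d_{v1}+\tfrac12d_{v2}\big),\qquad h_{\bar v}=h_v-h_{v^-}.
\end{equation}
All of them belong to $Y^\perp$. For $v\ne o$ the terms in $x(v)$ cancel, leaving
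\begin{equation}\label{expanded}
 2^{|v|}h_v(x)=x(v^-)+x(\bar v)+\frac12\sum_{i=1}^2\big(x(\overline{vi})-x(vi)\big).
\end{equation}
For $v=o$ the same formula holds with $x(o)$ in place of $x(v^-)+x(\bar v)$.

\begin{lemma}\label{support}
We have $h_o(e_o)=1$. If $n\ge1$ and $\gamma\in B_n$, then $h_\gamma$ is supported in $\bigcup_{l\sim n}B_l$.
\end{lemma}
\begin{proof}
For vertices this is visible in \eqref{expanded}. Let $\gamma=\overline{vi}$ with $|v|=k$, so that $n=3k+i$ and $h_\gamma=h_{vi}-h_v$. Only blocks with $3k-3\le l\le3k+6$ occur, and these satisfy $|l-n|\le5$. The only coordinate of $B_n$ that occurs in $h_{vi}$ or $h_v$ is $\gamma$ itself. Its coefficient is $2^{-k-1}$ in both, so it cancels.
\end{proof}

\subsection{The projective norm estimate}
Consider the finite tensors
\[
 u_n=\sum_{\gamma\in B_n}e_\gamma\otimes h_\gamma\in X\otimes Y^\perp,\qquad
 u_{n,l}=\sum_{\gamma\in B_n}e_\gamma\otimes h_\gamma\pi_l\in X\otimes X^*.
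\]
By Lemma~\ref{support}, $\tr u_0=1$, while $\tr u_n=0$ and $u_n=\sum_{l\sim n}u_{n,l}$ for $n\ge1$.

\begin{lemma}\label{estimate}
If $n\ge1$ and $1\le m\le|B_n|$, then
\[
 \|u_n\|_{X\pt Y^\perp}\le18\sum_{l\sim n}\frac{\varphi_n(m)}{\varphi_l(m)},\qquad
 \|u_{n,l}\|_{X\pt X^*}\le18\,\frac{\varphi_n(m)}{\varphi_l(m)}.
\]
\end{lemma}
\begin{proof}
Let $|B_n|=2^k$. Let $\E$ denote the average over all $\xi\in\{-1,0,1\}^{B_n}$ with exactly $m$ nonzero coordinates, and put $h_\xi=\sum_\gamma\xi(\gamma)h_\gamma\in Y^\perp$. The average of $\xi(\gamma)\xi(\gamma')$ is $m2^{-k}$ if $\gamma=\gamma'$ and zero otherwise. Hence
\begin{equation}\label{average}
 u_n=\frac{2^k}{m}\,\E(\xi\otimes h_\xi),\qquad
 u_{n,l}=\frac{2^k}{m}\,\E(\xi\otimes h_\xi\pi_l),\qquad
 \|\xi\|=\varphi_n(m).
\end{equation}

Let $g=\sum\pm h_v$ be a signed sum over $m$ distinct vertices of the same length $j$. By \eqref{expanded}, $g$ has at most $6m$ nonzero coefficients. Each has modulus at most $2^{1-j}$, because a coordinate occurs in at most two of the summands. Splitting the support into six parts and using \eqref{dualbound}, we get $\|g\pi_l\|\le12\cdot2^{-j}m/\varphi_l(m)$.

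By \eqref{rows}, $h_\xi$ is either one such sum with $j=k$, or a difference of two with $j=k+1$ and $j=k$. Therefore
\[
 \|h_\xi\pi_l\|\le18\cdot2^{-k}\frac{m}{\varphi_l(m)}.
\]
Since $h_\xi=\sum_{l\sim n}h_\xi\pi_l$ by Lemma~\ref{support}, both bounds follow from \eqref{average}.
\end{proof}

\begin{proposition}\label{criterion}
Let $X$ and $Y$ be given by \eqref{spaces}.
\begin{enumerate}
\item[(a)] If $\displaystyle\sum_{n\ge1}\ \min_{1\le m\le|B_n|}\ \sum_{l\sim n}\frac{\varphi_n(m)}{\varphi_l(m)}<\infty$, then $X/Y$ fails the AP.
\item[(b)] If $\displaystyle\sum_{n\ge1}\ \sum_{l\sim n}\ \min_{1\le m\le|B_n|}\frac{\varphi_n(m)}{\varphi_l(m)}<\infty$, then $(X,Y)$ fails the AP.
\end{enumerate}
\end{proposition}
\begin{proof}
Under either hypothesis, Lemma~\ref{estimate} shows that $u=\sum_{n\ge0}u_n$ converges in $X\pt X^*$. Its trace is one, and $(\widetilde ux)(\gamma)=h_\gamma(x)$ for all $\gamma$. The operator $\widetilde u$ vanishes on $Y$ because $h_\gamma\in Y^\perp$. It takes values in $Y$ because $h_{\bar v}=h_v-h_{v^-}$. Lemma~\ref{trace} now gives (b).

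For (a), let $\rho:X\to Q=X/Y$ be the quotient map, and identify $Q^*$ isometrically with $Y^\perp$. By the first bound of Lemma~\ref{estimate}, the series $w=\sum_{n\ge0}(\rho\otimes I)u_n$ converges in $Q\pt Q^*$. We have $\tr w=1$ and $\widetilde w\rho=\rho\widetilde u=0$. Thus $\widetilde w=0$, and Lemma~\ref{trace} applies to $Q$.
\end{proof}

\section{A quotient of \texorpdfstring{$\ell_p$}{lp} by a copy of itself}\label{sec:quotient}
Fix $2<p<\infty$ for this section.

\subsection{Sums of Rosenthal spaces}
A \emph{Rosenthal norm} is a norm $\max\{\alpha\|\cdot\|_p,\beta\|\cdot\|_2\}$ with $\alpha,\beta>0$. A \emph{Rosenthal space} is a space $\K^N$, $N\ge1$, with such a norm. The maximum of finitely many Rosenthal norms is again a Rosenthal norm.

We need two classical results. Rosenthal's inequality \cite{R} provides a constant $K_p$ such that
\[
 \Big\|\sum_jg_j\Big\|_{L_p}\le K_p\max\Big\{\Big(\sum_j\|g_j\|_{L_p}^p\Big)^{1/p},\Big(\sum_j\|g_j\|_{L_2}^2\Big)^{1/2}\Big\}
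\]
for independent scalar random variables $g_j$ of mean zero. Pe{\l}czy\'nski's theorem \cite{P} states that a complemented subspace of $\ell_p$ is either finite-dimensional or isomorphic to $\ell_p$. The following consequence goes back to \cite{R}; we include the short argument.

\begin{lemma}\label{rosenthal}
The $\ell_p$ sum of any infinite sequence of Rosenthal spaces is isomorphic to $\ell_p$.
\end{lemma}
\begin{proof}
Since $\|\cdot\|_p\le\|\cdot\|_2$, we may assume $\alpha\ge\beta$ in a Rosenthal norm. After scaling, a Rosenthal space $F=\K^N$ thus has the norm $\max\{\sigma^{1/p}\|\cdot\|_p,\sigma^{1/2}\|\cdot\|_2\}$ with $0<\sigma\le1$. On a finite probability space take independent symmetric variables $\eta_1,\dots,\eta_N$ with values in $\{-1,0,1\}$ and $\E|\eta_j|=\sigma$. Define $T:F\to L_p$ and $S:L_p\to F$ by
\[
 Tx=\sum_jx(j)\eta_j,\qquad Sg=\big(\sigma^{-1}\E(g\eta_j)\big)_{j=1}^N .
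\]
Then $ST=I$, and $\|T\|\le K_p$ by Rosenthal's inequality. Clearly $\|Sg\|_\infty\le\|g\|_{L_\infty}$, and Bessel's inequality gives $\sigma^{1/2}\|Sg\|_2\le\|g\|_{L_2}$. The Riesz--Thorin theorem yields $\sigma^{1/p}\|Sg\|_p\le\|g\|_{L_p}$. As $\|g\|_{L_2}\le\|g\|_{L_p}$, we obtain $\|S\|\le1$. The direct sums of these maps identify the given sum with a complemented subspace of $\ell_p$, and Pe{\l}czy\'nski's theorem applies.
\end{proof}

\subsection{The norms on the blocks}
Let $(c_n)_{n\ge0}$ repeat the pattern $0,1,2,5,4,3$ with period six. Define $X$ and $Y$ by \eqref{spaces}, with $s=p$ and
\[
 \bn{x}{n}=\max\{m_n^{\varepsilon}\|x\|_p,\ m_n^{-\varepsilon}\|x\|_2\},\qquad
 m_n=2^{c_n\lfloor n/15\rfloor},\qquad
 \varepsilon=\tfrac12\big(\tfrac12-\tfrac1p\big).
\]
Only three properties of the integers $m_n$ matter:
\begin{enumerate}
\item[(i)] $1\le m_n\le|B_n|$;
\item[(ii)] $|\log_2(m_l/m_n)|\ge\lfloor n/15\rfloor-5$ whenever $l\sim n$;
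\item[(iii)] $m_{3k+1}$ and $m_{3k+2}$ lie in the closed interval with endpoints $m_{3k}$ and $m_{3k+3}$.
\end{enumerate}
Property (i) holds because $5\lfloor n/15\rfloor\le\lfloor n/3\rfloor$. For (ii), note that $c_l\ne c_n$ and that $\lfloor l/15\rfloor$ differs from $\lfloor n/15\rfloor$ by at most one. For (iii), we have $1=m_{3k}\le m_{3k+i}\le m_{3k+3}$ when $k$ is even. When $k$ is odd, we have $m_{3k}\ge m_{3k+i}\ge m_{3k+3}=1$, since $\lfloor n/15\rfloor$ is constant for $3k\le n\le3k+2$.

\begin{proposition}\label{copies}
Both $X$ and $Y$ are isomorphic to $\ell_p$.
\end{proposition}
\begin{proof}
For $X$ this is Lemma~\ref{rosenthal}. Let $x:\Gamma\to\K$ be any function satisfying \eqref{graph}. Fix $k$ and $i$, and put $a=x_{3k}$ and $b=R_ix_{3k+3}$, so that $x_{3k+i}=b-a$. We claim that
\begin{equation}\label{ends}
 \max\{\bn{a}{3k+i},\bn{b}{3k+i}\}\le\bn{a}{3k}+\bn{b-a}{3k+i}+\bn{b}{3k+3}.
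\end{equation}
Let $\nu$ be either of the two norms whose maximum is $\bn{\cdot}{3k+i}$. By (iii), $\nu\le\bn{\cdot}{3k}$ or $\nu\le\bn{\cdot}{3k+3}$. Hence the smaller of $\nu(a)$ and $\nu(b)$ is at most $\bn{a}{3k}+\bn{b}{3k+3}$. The larger exceeds it by at most $\nu(b-a)$, which proves \eqref{ends}.

By \eqref{ends} in one direction and the triangle inequality in the other, $\|x\|^p$ is equivalent to
\[
 \sum_{k\ge0}\Big(\bn{x_{3k}}{3k}^p+\sum_{i=1}^2\big(\bn{x_{3k}}{3k+i}^p+\bn{R_ix_{3k+3}}{3k+i}^p\big)\Big).
\]
Here the constants depend only on $p$, and both quantities may be infinite. Any symmetric norm of $x_{3k+3}$ lies between the maximum and the sum of the norms of its halves $R_1x_{3k+3}$ and $R_2x_{3k+3}$. So $\|x\|^p$ is also equivalent to
\[
 |x(o)|^p+\sum_{k\ge0}\sum_{i=1}^2N_{k,i}(R_ix_{3k+3})^p,\qquad
 N_{k,i}=\max_{n\in\{3k+i,\,3k+3,\,3k+4,\,3k+5\}}\bn{\cdot}{n}.
\]
Each $N_{k,i}$ is a Rosenthal norm. The scalar $x(o)$ and the vectors $R_ix_{3k+3}$ list the values of $x$ at the vertices, each exactly once. These values can be chosen freely and they determine $x$. Thus $Y$ is isomorphic to an $\ell_p$ sum of Rosenthal spaces, and Lemma~\ref{rosenthal} applies again.
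\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $1/2=1/p+2\varepsilon$, the fundamental functions are
\[
 \varphi_l(m)=\max\{m_l^{\varepsilon}m^{1/p},\ m_l^{-\varepsilon}m^{1/2}\}
 =m^{1/p+\varepsilon}\,2^{\varepsilon|\log_2(m_l/m)|}.
\]
By (i) we may take $m=m_n$ in Proposition~\ref{criterion}(a). By (ii),
\[
 \sum_{l\sim n}\frac{\varphi_n(m_n)}{\varphi_l(m_n)}
 =\sum_{l\sim n}2^{-\varepsilon|\log_2(m_l/m_n)|}
 \le10\cdot2^{-\varepsilon(\lfloor n/15\rfloor-5)} .
\]
This is summable in $n$, so $X/Y$ fails the AP.

Proposition~\ref{copies} provides isomorphisms $\ell_p\to Y$ and $X\to\ell_p$. Let $J$ be their composition through the inclusion $Y\subset X$. Then $J$ is an isomorphic embedding and $\ell_p/J(\ell_p)\simeq X/Y$. The Hahn--Banach theorem shows that $J^*$ is surjective, and $\ker J^*\simeq(X/Y)^*$. A space has the AP whenever its dual does \cite[Theorem~1.e.7]{LT}, so $\ker J^*$ fails the AP.
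\end{proof}

\section{A uniformly convex pair without the approximation property}\label{sec:pair}
We keep the graph and change the norms.

\subsection{The norms on the blocks}
For $r\ge1$ and $\mu>0$ write $\|x\|_{r,\mu}=\mu^{1/r}\|x\|_r$. This is the $L_r$ norm for the measure with mass $\mu$ at each point. If the exponent $r$ lies between $a$ and $b$, H\"older's inequality gives
\begin{equation}\label{holder}
 \big\|\min\{|f|,|g|\}\big\|_{r,\mu}\le\max\{\|f\|_{a,\mu},\|g\|_{b,\mu}\}.
\end{equation}
In this section $X$ and $Y$ are defined by \eqref{spaces}, with $s=2$ and
\[
 \bn{x}{n}=\|x\|_{r_n,\mu_n},\qquad r_n=2+(n\bmod6),\qquad\mu_n=2^{-n/6}.
\]
Note that $1/2\le\mu_l/\mu_n\le2$ whenever $l\sim n$.

\subsection{Truncations of the tree}
Define finite-rank operators on $X$ by
\[
 P_kx=(x_0,\dots,x_{3k-1},x_{3k},-x_{3k},-x_{3k},0,0,\dots).
\]
They satisfy $P_kP_j=P_{\min\{k,j\}}$. On $Y$, the operator $P_k$ sets the values at all vertices of length greater than $k$ to zero and recomputes the values on the edges. Hence $P_k(Y)\subseteq Y$, and $P_k$ induces a projection $\widehat P_k$ on $X/Y$.

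\begin{proposition}\label{truncations}
Along the even integers, $P_k|_Y$ converges pointwise to the identity of $Y$. Along the odd integers, $\widehat P_k$ converges pointwise to the identity of $X/Y$.
\end{proposition}
\begin{proof}
Let $k$ be even and $x\in Y$. By \eqref{graph},
\[
 |x_{3k}|\le|x_{3k+i}|+\min\{|x_{3k}|,|R_ix_{3k+3}|\}.
\]
Since $r_{3k}<r_{3k+i}<r_{3k+3}$, inequality \eqref{holder} with $\mu=\mu_{3k+i}$ gives
\[
 \bn{x_{3k}}{3k+i}\le\bn{x_{3k+i}}{3k+i}+2\max\{\bn{x_{3k}}{3k},\bn{x_{3k+3}}{3k+3}\}.
\]
The right-hand side tends to zero, so $P_kx\to x$.

Now let $k$ be odd, and let $f\in Y^\perp$ have norm at most one. Write $f(x)=\sum_\gamma f(\gamma)x(\gamma)$. The norm dual to $\bn{\cdot}{n}$ is $\mu_n^{-1/r_n}\|\cdot\|_{r_n'}=\mu_n^{-1}\|\cdot\|_{r_n',\mu_n}$, where $r_n'$ is the conjugate exponent. With $\mu=\mu_{3k}$ we therefore have
\begin{equation}\label{dualblocks}
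 \mu^{-1}\|f_n\|_{r_n',\mu}\le2\qquad(|n-3k|\le2).
\end{equation}
The adjoint of $P_k$ is given by
\[
 P_k^*f=(f_0,\dots,f_{3k-1},g,0,0,\dots),\qquad g=f_{3k}-f_{3k+1}-f_{3k+2}.
\]
For $|v|=k$ the vector $e_{\bar v}+e_v-e_{\overline{v1}}-e_{\overline{v2}}$ lies in $Y$. Hence $g(v)=-f(\bar v)$, that is, $R_ig=-f_{3k-3+i}$. Combining the two expressions for $g$, we obtain
\[
 |R_ig|\le|R_if_{3k}|+\sum_{j=1}^2\min\{|f_{3k-3+i}|,|R_if_{3k+j}|\}\qquad(i=1,2).
\]
Since $k$ is odd, $r_{3k-3+i}'>r_{3k}'>r_{3k+j}'$. By \eqref{holder} and \eqref{dualblocks}, $\mu^{-1}\|R_ig\|_{r_{3k}',\mu}\le6$ for $i=1,2$. Thus $\|P_k^*f\|\le13$. As $P_k^*|_{Y^\perp}$ is the adjoint of $\widehat P_k$, it follows that $\|\widehat P_k\|\le13$. Finally, the images of the finitely supported vectors are dense in $X/Y$, and each of them is fixed by $\widehat P_k$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pair}]
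The unit vectors form a $1$-unconditional basis of $X$. Each block embeds isometrically into one of the six spaces $\ell_2,\dots,\ell_7$. An $\ell_2$ sum of uniformly convex spaces with a common modulus is uniformly convex \cite[Theorem~3]{Day}, so $X$ is uniformly convex.

The successive differences of the two sequences of projections in Proposition~\ref{truncations} define finite-dimensional decompositions of $Y$ and of $X/Y$. Thus $X$, $Y$ and $X/Y$ are separable reflexive spaces with the AP. By a theorem of Grothendieck, every such space has the MAP \cite[Theorem~1.e.15]{LT}.

It remains to apply Proposition~\ref{criterion}(b), where now $\varphi_n(m)=(\mu_nm)^{1/r_n}$. Let $l\sim n$ and $\theta=1/r_n-1/r_l$. Then $1/42\le|\theta|<1$ and
\[
 \frac{\varphi_n(m)}{\varphi_l(m)}\le2(\mu_nm)^{\theta}.
\]
If $\theta>0$, take $m=1$, so that $\mu_nm=2^{-n/6}$. If $\theta<0$, take $m=|B_n|$, so that $\mu_nm\ge2^{n/6-1}$. In both cases the ratio is at most $4\cdot2^{-n/252}$. These bounds are summable, and so $(X,Y)$ fails the AP.
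\end{proof}

\end{document}
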